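\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}

\title{Saari's homographic conjecture for three bodies in any dimension
under every potential of negative degree,
and a counterexample under the logarithmic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the $N$-body problem with potential $U=\alpha^{-1}\sum m_im_j/r_{ij}^\alpha$ and moment of inertia $I$, Saari's homographic conjecture asserts that the shape cannot change while $I^{\alpha/2}U$ stays constant.

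We prove the conjecture for three bodies with arbitrary positive masses, in every dimension and for every real $\alpha>0$. This includes the spatial problem under Newton potential. For any number of bodies, we prove it for motions of positive energy when $0<\alpha<2$, $\alpha\ne1$. We also show that it is false under the logarithmic potential ($\alpha=0$): five bodies with masses $1,1,1,1,\frac12$ have an explicit non-rigid motion in $\R^3$ along which both $I$ and $U$ are constant.
\end{abstract}

\section{Saari's homographic conjecture and plan of this paper}

Let $N$ bodies with masses $m_k>0$ and positions $q_k\in\R^d$ move according to
\begin{equation}\label{newton}
\ddot q_k=\sum_{i\ne k}\frac{m_i(q_i-q_k)}{r_{ik}^{\alpha+2}},\qquad r_{ik}=|q_i-q_k|,
\end{equation}
with the centre of mass at the origin. A \emph{motion} is a collision-free solution on an interval. The potential function is $U=\alpha^{-1}\sum_{i<j}m_im_jr_{ij}^{-\alpha}$ for $\alpha\neq0$, and $U=-\sum_{i<j}m_im_j\log r_{ij}$ for $\alpha=0$. The energy and the moment of inertia are
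\[
E=\tfrac12\sum m_k|\dot q_k|^2-U,\qquad
I=\sum m_k|q_k|^2=M^{-1}\sum_{i<j}m_im_jr_{ij}^2,
\]
where $M=\sum m_k$. The \emph{configurational measure} is the scale invariant function
\[
\mu=\alpha I^{\alpha/2}U\quad(\alpha\ne0),\qquad
\mu=-\sum_{i<j}m_im_j\log(r_{ij}/\sqrt I)\quad(\alpha=0).
\]
A motion is \emph{homographic} if the ratios of its mutual distances are constant. Such a motion has constant $\mu$, and the conjecture is the converse.

\begin{conjecture}[Saari's homographic conjecture]\label{conj}
Unless $\mu$ is a constant function of the configuration, every motion with constant $\mu$ is homographic.
\end{conjecture}

Diacu, Fujiwara, P\'erez-Chavela and Santoprete \cite{DFPS} state it for $\alpha>0$. Fujiwara, Fukuda, Ozaki and Taniguchi \cite{FFOT} state it for all real $\alpha$, including $\alpha=0$, and prove it for $N=3$, $d=2$ and $\alpha=1,2$. Our main theorem settles the version of \cite{DFPS} completely for three bodies.

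\begin{theorem}\label{main}
Let $N=3$. For all positive masses, every dimension $d$ and every real $\alpha>0$, a motion with constant $\mu$ is homographic.
\end{theorem}

One step of the proof works for any number of bodies.

\begin{theorem}\label{positive}
Let $0<\alpha<2$ and $\alpha\ne1$. For all $N$, all $d$ and all positive masses, a motion with constant $\mu$ and $E>0$ is homographic.
\end{theorem}

Conjecture \ref{conj} in its full generality is false.

\begin{theorem}\label{log}
Let $\alpha=0$. The five-body problem in $\R^3$ with masses $1,1,1,1,\frac12$ has a motion, defined for all time, on which $I$, $U$ and $\mu$ are constant and which is not homographic. In $\R^4$ there is a one-parameter family of such motions.
\end{theorem}

We do not settle the conjecture for $N\ge4$ and $\alpha>0$. In particular, we obtain no result on Newton potential with four or more bodies.

Section \ref{history} reviews earlier work. Section \ref{variables} writes the equations of motion in variables that do not depend on $d$. Section \ref{necessary} shows that a non-homographic motion with constant $\mu$ would give a series solution of an overdetermined system. Section \ref{proof} proves Theorems \ref{positive} and \ref{main}, and section \ref{counter} proves Theorem \ref{log}. Section \ref{summary} discusses what remains open.

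\section{Saari's conjectures}\label{history}

Table \ref{table} compares our results with the closest earlier ones.

\begin{table}[ht]
\centering
\caption{Status of the three conjectures for positive masses.}\label{table}
\smallskip
\begin{tabular}{p{7.5em}|p{13em}|p{12em}}
\hline\hline
conjecture & earlier work & this paper\\
\hline
original\newline ($I$ constant, $\alpha=1$) & true for $N=3$ in any dimension; true for four equal masses in the plane & a proof by hand for $N=3$\\
\hline
generalised\newline ($I$ constant) & false for $\alpha=2,-2,-4$ & true for $N=3$, $\alpha>0$, $\alpha\ne2$; false for $\alpha=0$\\
\hline
homographic\newline ($\mu$ constant) & true for $N=3$, $d=2$, $\alpha=1,2$ & true for $N=3$, any $d$, $\alpha>0$; false for $\alpha=0$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Saari's original conjecture}
Saari \cite{Saari70} conjectured that a Newtonian motion with constant $I$ is a relative equilibrium. McCord \cite{McCord} proved this for three equal masses in the plane. Moeckel gave a computer-assisted proof for three arbitrary masses, first in the plane \cite{Moeckel1} and then in $\R^d$ \cite{Moeckel2}. A recent preprint of Mitra and Cao \cite{MC} treats four equal masses in the plane, also with computer certificates.

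\subsection{Generalised Saari's conjecture}
The same question can be asked for any $\alpha$. If $\alpha\ne2$, the Lagrange--Jacobi identity shows that constant $I$ forces constant $U$. Hence, for $\alpha>0$ and $\alpha\neq2$, Theorem \ref{main} shows that a three-body motion with constant $I$ is rigid. Rigid motions are relative equilibria \cite{AC}.

Counterexamples are known for $\alpha=2$ \cite{Roberts}, for $\alpha=-2$ \cite{Santoprete}, and for three equal masses on a line with $\alpha=-4$ \cite{Chenciner}. Two further examples are the ancestors of Theorem \ref{log}. Roberts \cite{Roberts} used a rhombus with a fifth body at its centre, but that body has negative mass. Fujiwara, Fukuda and Ozaki \cite{FFO} found a three-body motion on the lemniscate, given by elliptic functions, on which $I$ and the product of the distances are constant. It needs a repulsive harmonic force in addition to the logarithmic one. Our example has positive masses and no additional force.

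\subsection{Saari's homographic conjecture}
Conjecture \ref{conj} goes back to \cite{Saari05}. Collinear motions with non-zero angular momentum are treated in \cite{DPS}. The paper \cite{DFPS} treats collision orbits for $0<\alpha<2$ and large sets of planar three-body orbits. These include the escaping orbits that do not tend to a rectilinear central configuration, which is the closest precedent of Theorem \ref{positive}. The planar three-body problem with $\alpha=1,2$ was solved for equal masses in \cite{FFOT1,FFOT2} and for general masses in \cite{FFOT}. The last paper points out that its variables are unsuited to exponents such as $\alpha=\sqrt2$. Two preprints of Tibboel \cite{Tibboel} announce proofs for general $N$. We have not verified them and do not use them; the later work \cite{MC} still treats four equal masses as requiring proof.

From \cite{FFOT} we take the idea of following the level curve of $\mu$ to an unphysical point and expanding there. In the plane, the velocity is an explicit function on that curve. For $d\ge3$ this is no longer so, and Lemma \ref{alg} takes its place. A finiteness argument of the same type, carried out by computer, appears in \cite{MC}.

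\section{Dynamical variables and equations of motion}\label{variables}

Until section \ref{counter} we assume $\alpha>0$ and put $a=\alpha/2$.

\subsection{Size and normalised configuration}
Give the centred configurations the mass inner product, and define
\[
r=\sqrt I,\quad Y=\frac qr,\quad {}'=\frac d{d\tau}=r^2\frac d{dt},\quad
B=|Y'|^2,\quad z=r^{2-\alpha},\quad \eta=\frac{r'}r .
\]
Since $\ddot q=\ddot rY+r^{-3}Y''$ and $Y\cdot Y''=-B$, equation \eqref{newton} gives, for any $N$,
\begin{gather}
Y''=-BY+\frac z\alpha\nabla\mu(Y),\label{eqY}\\
z'=(2-\alpha)\eta z,\qquad \eta'=\eta^2+B-\mu z,\label{eqz}\\
2Er^2=\eta^2+B-\mu z/a .\label{energy}
\end{gather}
By \eqref{eqY}, $B'=z\mu'/a$. So $B$ is constant when $\mu$ is, as Saari observed \cite{Saari05}. If $B=0$, the motion is homographic.

\subsection{Gram matrices for three bodies}
Let $N=3$ and $\{i,j,k\}=\{1,2,3\}$. Put
\begin{equation}\label{su}
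s_k=\frac{r_{ij}^2}{I},\quad u_k=m_im_js_k^{-a},\qquad\text{so that}\qquad
\sum m_im_js_k=M,\quad \sum u_k=\mu .
\end{equation}
Write $Y$ as the $d\times2$ matrix of its mass-normalised Jacobi vectors. Then $s_k=|Y\gamma_k|^2$ for three pairwise independent constant vectors $\gamma_k\in\R^2$. For $v\in\R^2$ we use the notation
\[
v^\perp=(-v_2,v_1),\qquad
[v]=\begin{pmatrix}v_1&v_2\\v_2&-v_1\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Then $[v][\tilde v]=v\cdot\tilde v+(v^\perp\cdot\tilde v)J$ and $[v]J=-J[v]=[v^\perp]$. For complex vectors, the dot product and $|v|^2=v\cdot v$ are understood bilinearly.

Define $w,\xi\in\R^2$ and $\rho\in\R$ by
\[
b=Y^TY=\tfrac12(1+[w]),\quad Q=Y^TY'=\tfrac14[w']+\tfrac12\rho J,\quad V=Y'^TY'=\tfrac12(B+[\xi]).
\]
The point $w$ is the shape of the triangle, and $|w|\le1$. Write $\gamma_k\gamma_k^T=c_k(1+[e_k])$ with $c_k>0$ and $|e_k|=1$. Then
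\[
s_k=c_k(1+e_k\cdot w).
\]
The $e_k$ are distinct, and $\sum m_im_jc_ke_k=0$ by \eqref{su}. Hence any two of them are linearly independent. Finally, put
\[
f_k=\frac{c_ku_k}{s_k},\quad F=\sum f_ke_k,\quad T=F^\perp,\quad G=F-(F\cdot w)w,\quad g=F\cdot G .
\]
As a function of $w$, $\mu$ has gradient $-aF$.

\subsection{The equations of motion}
Equation \eqref{eqY} now reads $Y''=-YA$ with $A=B-zF\cdot w+z[F]$. Any equation of this form with symmetric $A$ gives Lagrange's reduced equations \cite{AC},
\begin{equation}\label{gram}
b'=Q+Q^T,\qquad Q'=V-bA,\qquad V'=-AQ-Q^TA .
\end{equation}
In components,
\[
w''=2(\xi-Bw-zG),\qquad \xi'=-(B-zF\cdot w)w'-2\rho zT,\qquad \rho'=zT\cdot w .
\]
Let $\mu$ be constant, so that $F\cdot w'=0$ and $B$ is constant. Eliminating $\xi$, we get
\begin{equation}\label{third}
w'''+(4B-2zF\cdot w)w'+2(zG)'+4\rho zT=0,\qquad \rho'=zT\cdot w .
\end{equation}
There are two first integrals,
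\begin{equation}\label{casimir}
C_1=\rho^2+w\cdot\xi-\tfrac14|w'|^2,\qquad
C_2=\det\begin{pmatrix}b&Q\\Q^T&V\end{pmatrix},
\end{equation}
where $\xi=\frac12w''+Bw+zG$. The first is checked by differentiation. The second is the Gram determinant of the four columns of $(Y,Y')$, which obey a traceless linear system. Eliminating $\eta$ from \eqref{eqz} gives
\begin{equation}\label{zz}
(2-\alpha)zz''=(3-\alpha)z'^2+(2-\alpha)^2z^2(B-\mu z).
\end{equation}

\section{Necessary condition for non-homographic motion}\label{necessary}

In this section we fix a non-homographic three-body motion with constant $\mu$. Then $B>0$.

\subsection{The level curve}
On the open triangle $\{w: s_1,s_2,s_3>0\}$, the function $\mu$ has positive definite Hessian and tends to infinity at the boundary. Its minimum is the equilateral shape. Hence $w(\tau)$ moves on a closed convex analytic curve $\Gamma$ around this point, and $F\ne0$ on $\Gamma$.

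The curve $\Gamma$ is not the unit circle, since the circle contains the points $-e_k$ where $s_k=0$. By analyticity we may restrict to an interval on which $|w|<1$ and $w'\ne0$. There $g\ge(1-|w|^2)|F|^2>0$, and
\[
w'=\lambda T,\qquad\lambda\ne0 .
\]
Let $\cF=\C(w_1,w_2,u_1,u_2,u_3)$, a field of meromorphic functions near this interval. The derivation $\delta=\lambda^{-1}d/d\tau$ maps $\cF$ into itself, because $\delta w=T$ and $\delta u_k/u_k=-a\,\delta s_k/s_k$. Put
\[
\nu=\lambda',\qquad \kappa=F\cdot\delta T,\qquad \kappa_1=F\cdot\delta^2T .
\]
Then $\kappa=-\delta F\cdot T=a^{-1}\operatorname{Hess}\mu(T,T)>0$. Also $F\cdot\delta G=\frac12\delta g$, since $F\cdot\delta w=0$.

Substitute $w''=\nu T+\lambda^2\delta T$ and $w'''=\nu'T+3\lambda\nu\,\delta T+\lambda^3\delta^2T$ in \eqref{third}. The components along $F$ and $T$ give
\begin{equation}\label{closed}
z'=-\frac{\lambda}{2g}\,(3\kappa\nu+\kappa_1\lambda^2+z\,\delta g),\qquad
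\nu'=-4\rho z+\lambda\,\ell(\lambda^2,\nu,z,B),
\end{equation}
where $\ell$ is a linear form with coefficients in $\cF$.

\subsection{Necessary condition in algebraic form}

\begin{lemma}\label{alg}
There is a differential field $\cE\supset\cF$, with elements $\lambda\ne0$, $\nu=\lambda'$, $\rho$ and $z\ne0$, such that $f'=\lambda\,\delta f$ for $f\in\cF$ and one of the following holds.
\begin{itemize}
\item[\rm(I)] These elements are the functions of the given motion, and they are algebraic over $\cF$.
\item[\rm(II)] They satisfy \eqref{third}--\eqref{zz} with $B,C_1,C_2$ replaced by $0$, and $\nu/\lambda^2$, $\rho/\lambda$, $z/\lambda^2$ are algebraic over $\cF$. This case arises only if the given motion has non-constant $z$; in particular $\alpha\ne2$.
\end{itemize}
\end{lemma}

\begin{proof}
Filter the ring $\cR=\cF[\lambda,\nu,\rho,z]$ by giving weight $0$ to $\cF$, weight $1$ to $\lambda,\rho$, and weight $2$ to $\nu,z$. By \eqref{third} and \eqref{closed}, $d/d\tau$ maps $\cR$ to itself and raises weights by at most one. It therefore induces a derivation of degree one on the associated graded ring $\gr\cR$. We keep the same letters for the classes of the generators in degrees $1$ and $2$. In $\gr\cR$, equations \eqref{third}--\eqref{closed} hold with $B=C_1=C_2=0$. If the function $z$ is constant, its class is zero.

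We claim that every point of $\gr\cR$ over the algebraic closure $\overline\cF$ with $\lambda=0$ has $\nu=\rho=z=0$. At such a point, \eqref{closed} and its derivatives give
\[
z'=0,\qquad \nu'=-4\rho z,\qquad z'''=2\rho z\,(9\kappa\nu+z\,\delta g)/g .
\]
The derivative of \eqref{zz} gives $(2-\alpha)zz'''=0$, and $z=0$ if $\alpha=2$. Thus
\begin{equation}\label{three}
\rho z\,(9\kappa\nu+z\,\delta g)=0 .
\end{equation}
At the same point $\xi=\frac12\nu T+zG$, $Q=\frac12\rho J$, $V=\frac12[\xi]$, and
\[
16C_2=\rho^4+2\rho^2\,w\cdot\xi-(1-|w|^2)|\xi|^2 .
\]
So $C_1=C_2=0$ means
\begin{equation}\label{definite}
\rho^2=-w\cdot\xi,\qquad (1-|w|^2)|\xi|^2+(w\cdot\xi)^2=0 .
\end{equation}
If $\rho=0$, then $w\cdot\xi=|\xi|^2=0$, and $\xi=0$ because $|w|^2\ne0$ in $\cF$. If $\rho\ne0$, then by \eqref{three} $\xi$ is a scalar multiple of $T$ or of $G-(\delta g/18\kappa)T$. Both are real non-zero vector functions, and the quadratic form in \eqref{definite} is positive on such vectors. Again $\xi=0$. Now $zg=F\cdot\xi=0$ gives $z=0$, and then $\nu=\rho=0$. This proves the claim.

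By the Nullstellensatz, $\gr\cR/(\lambda)$ has finite dimension over $\cF$. Since the ring is graded, $\gr\cR$ is a finite module over $\cF[\lambda]$. If $\lambda$ is nilpotent in $\gr\cR$, then $\cR$ has finite dimension over $\cF$, and (I) holds.

Otherwise choose a minimal prime of $\gr\cR$ that does not contain $\lambda$. It is homogeneous. It is stable under the derivation, as is every minimal prime in a $\mathbb Q$-algebra. The quotient is a graded domain, finite over $\cF[\lambda]$. In its fraction field $\cE$, the elements $\nu/\lambda^2$, $\rho/\lambda$, $z/\lambda^2$ are therefore algebraic over $\cF$.

It remains to show that $z\ne0$ in $\cE$. If $z=0$, then $w'''=0$ and $\nu/\lambda^2=\chi$, where $\chi=-\kappa_1/3\kappa$. This gives the identity
\[
(2\chi^2+\delta\chi)T+3\chi\,\delta T+\delta^2T=0
\]
in $\cF$. Parametrise the real arc with velocity $\tilde\lambda T$, where $\delta\tilde\lambda=\chi\tilde\lambda$. The identity says that the third derivative of $w$ in this parameter vanishes. Then the closed analytic curve $\Gamma$ lies on a parabola or a line, which is impossible.
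\end{proof}

\subsection{Necessary condition in series form}
Let $\K$ be the field of series $\sum c_\gamma x^\gamma$ with complex coefficients and well-ordered support in $\R$. It is algebraically closed \cite{MacLane} and carries the derivation $\partial=x\,d/dx$. We write $\ord f$ for the least exponent in $f$. The symbols $O$, $o$, $\sim$ refer to $x\to0$, and $f\asymp\tilde f$ means that the orders are equal. If $f=O(1)$, we write $f_0$ for its constant term. Note that
\[
\partial f/f=\ord f+o(1)\qquad(f\ne0).
\]

An \emph{expansion} consists of a non-constant $x\in\cF$ and a $\C$-embedding $\cF\to\K$ that sends $x$ to $x$ and $(x/\delta x)\delta$ to $\partial$. Given an expansion, define in $\cE$
\[
\Lambda=\frac{x'}x,\quad h=\frac{\Lambda'}{\Lambda^2},\quad \zeta=\frac z{\Lambda^2},\quad
\beta=\frac B{\Lambda^2},\quad \varrho=\frac\rho\Lambda,\quad \varepsilon=\frac\eta\Lambda .
\]
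Here $\eta=z'/((2-\alpha)z)$ if $\alpha\ne2$, and we redefine $\eta=0$ if $\alpha=2$. By Lemma \ref{alg}, the last five elements are algebraic over $\cF$. So the embedding extends to them. It respects the derivations, because a derivation extends uniquely to an algebraic extension. We have $\zeta\neq0$, and $\beta\ne0$ exactly in case (I).

Put $P=(\partial+2h)(\partial+h)\partial$. Equations \eqref{third}, \eqref{zz} and \eqref{casimir} become
\begin{gather}
Pw+(4\beta-2\zeta F\cdot w)\,\partial w+2(\partial+2h)(\zeta G)+4\varrho\zeta T=0,\label{S1}\\
(\partial+h)\varrho=\zeta\,T\cdot w,\label{S2}\\
(\partial+2h)\beta=0,\qquad(\partial+2h)\zeta=(2-\alpha)\varepsilon\zeta,\label{S3}\\
(\partial+h)\varepsilon=\varepsilon^2+\beta-\mu\zeta,\label{S4}\\
\varrho^2=\text{const}\cdot\beta+\tfrac14|\partial w|^2-w\cdot\left(\tfrac12(\partial+h)\partial w+\beta w+\zeta G\right).\label{S5}
\end{gather}
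For $\alpha=2$, equation \eqref{S4} is to be read with $B$ in place of $\mu$; it then says $z=1$. Since $F\cdot\partial w=0$, the component of \eqref{S1} along $F$ is
\begin{equation}\label{N}
\zeta g\left(2(2-\alpha)\varepsilon+\frac{\partial g}g\right)=-F\cdot Pw=-F\cdot\partial^3w-3h\,F\cdot\partial^2w .
\end{equation}
A non-homographic motion thus gives a solution of \eqref{S1}--\eqref{N} in $\K$ for \emph{every} expansion. This is our necessary condition.

\begin{lemma}\label{basic}
Suppose that $F\cdot\partial^2w$ and $F\cdot\partial^3w$ are $O(g)$. Then $h,\varepsilon=O(1)$, $\beta=O(1+\zeta)$, and
\begin{equation}\label{ordzeta}
\ord\zeta=(2-\alpha)\varepsilon_0-2h_0 .
\end{equation}
If $\zeta=o(1)$, then
\begin{equation}\label{small}
h_0\beta_0=0,\qquad \varepsilon_0^2-h_0\varepsilon_0+\beta_0=0 .
\end{equation}
If in addition $(\sigma+h_0)(\sigma+2h_0)+4\beta_0=0$, where $\sigma=1$ or $-1$, then one of the following holds:
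\begin{itemize}
\item[\rm(a)] $h_0=0$, $\varepsilon_0^2=\frac14$ and $\ord\zeta=|1-a|$;
\item[\rm(b)] $\sigma h_0\in\{-1,-\frac12\}$, $\varepsilon_0=0$ and $\ord\zeta=-2h_0$;
\item[\rm(c)] $\sigma h_0\in\{-1,-\frac12\}$, $\varepsilon_0=h_0$ and $\ord\zeta=-2ah_0$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (I), $h=-\partial\beta/2\beta=O(1)$. In case (II), suppose $\ord h<0$. Then \eqref{S3} gives $\varepsilon\sim2h/(2-\alpha)$, and \eqref{S4} gives $\mu\zeta\sim2\alpha h^2/(2-\alpha)^2$. The left side of \eqref{N} is then $\asymp h^3g$, while the right side is $O(hg)$. This contradiction shows $h=O(1)$.

The other estimates, \eqref{ordzeta} and \eqref{small} now follow from \eqref{S3} and \eqref{S4}. In the last assertion, $\beta_0\ne0$ gives $h_0=0$ and $\beta_0=-\frac14$, which is (a). The case $\beta_0=0$ gives (b) or (c).
\end{proof}

\section{Proof of the conjecture}\label{proof}

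\subsection{Proof for positive energy}
We first prove Theorem \ref{positive}, so $N$ is arbitrary in this subsection. We may assume $B>0$. Constancy of $\mu$ keeps $Y$ in a compact collision-free set. By \eqref{energy} the motion extends to all time, and $r\sim\sqrt{2E}\,t$ as $t\to\infty$. Hence $\tau$ has a finite limit. Shift and reverse $\tau$ so that this limit is $\tau\downarrow0$. Then $z\sim c\,\tau^{\alpha-2}$ with $c>0$. Since $|Y'|^2=B$, the limit $Y(0)$ exists.

The limit $Y'(0)$ also exists. For $\alpha>1$ this holds because $z$ is integrable. For $\alpha<1$, equation \eqref{eqY} and the boundedness of $Y'$ force $\nabla\mu(Y(0))=0$. Then $z\nabla\mu(Y)=O(\tau^{\alpha-1})$ is integrable.

Let $\bar Y$ solve $\bar Y''=-B\bar Y$ with the same initial data, and put $\Delta=Y-\bar Y$. Then $\Delta(0)=\Delta'(0)=0$ and
\[
\Delta''=\frac z\alpha\nabla\mu(\bar Y)+O(\tau^{\alpha-2}|\Delta|).
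\]
Suppose that the analytic function $\nabla\mu(\bar Y(\tau))$ is not identically zero. Write it as $\tau^jW+O(\tau^{j+1})$ with $W\ne0$. By the above, $j+\alpha>1$. Integration shows that $m(\tau)=\sup_{0<\sigma\le\tau}|\Delta(\sigma)|/\sigma$ satisfies
\[
m\le C(\tau^{j+\alpha-1}+\tau^\alpha m).
\]
So $\Delta=O(\tau^{j+\alpha})$. Substituting this back gives $\Delta=\tilde c\,\tau^{j+\alpha}W+o(\tau^{j+\alpha})$ with $\tilde c>0$. Therefore
\[
\mu(Y)-\mu(\bar Y)=\nabla\mu(\bar Y)\cdot\Delta+O(|\Delta|^2)\sim\tilde c\,|W|^2\tau^{2j+\alpha}.
\]
The left side is analytic at $\tau=0$, but $2j+\alpha$ is not an integer. This is a contradiction.

Hence $\nabla\mu(\bar Y)\equiv0$. The estimate becomes $m\le C\tau^\alpha m$, so $Y=\bar Y$ near $\tau=0$. Each $r_{ij}^2/I$ is then a constant plus a sinusoid in $2\sqrt B\,\tau$. Continue the identity $\sum m_im_j(r_{ij}^2/I)^{-a}=\mu$ along a vertical half-line in the complex $\tau$-plane that avoids the zeros of these functions. The non-constant terms tend to zero, so the constant terms alone add up to $\mu$. All terms are positive for real $\tau$, so no term is non-constant. This proves Theorem \ref{positive}. \qed

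\subsection{Expansion at a vertex of the triangle}
We return to the three-body motion of section \ref{necessary}. Call an expansion a \emph{vertex expansion} if, after relabelling the bodies, $s_1=x$, $s_2=o(1)$ and $u_3=O(1)$.

\begin{lemma}\label{vertex}
If there is a vertex expansion, then $\alpha\ne2$ and the given motion has non-constant $z$. Moreover, either $a=3$ or $f_1\sim f_2$ in this expansion.
\end{lemma}

\begin{proof}
We have $u_1\asymp x^{-a}$ and $u_2/u_1=-1+O(x^a)$. Since $\partial u_k/u_k=-a\,\partial s_k/s_k$, it follows that $s_2=cx+O(x^{1+a})$ with $c\ne0$. Thus
\[
w=w_*+x\hat w+O(x^{1+a}),\qquad w_*=-\frac{e_1+e_2}{1+e_1\cdot e_2},
\]
with a constant vector $\hat w\ne0$. Also $f_3=O(1)$, and $f_k\sim f_k^*x^{-a-1}$ with $f_k^*\ne0$ for $k=1,2$. Using $e_1\cdot w_*=e_2\cdot w_*=-1$, we find
\begin{align}
g&\sim-2f_1^*f_2^*(1-e_1\cdot e_2)\,x^{-2a-2},\notag\\
T\cdot w&=\left(\frac{(f_2^*-f_1^*)\,e_1^\perp\cdot e_2}{1+e_1\cdot e_2}+o(1)\right)x^{-a-1}.\label{Tw}
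\end{align}
Furthermore $F\cdot\partial^jw=F\cdot(\partial^jw-\partial w)=O(1)$ for $j=2,3$. So Lemma \ref{basic} applies, and \eqref{N} shows that
\begin{equation}\label{balance}
\ord\zeta<2a+2\quad\Longrightarrow\quad(2-\alpha)\varepsilon_0=a+1 .
\end{equation}

\emph{Case 1: $\ord\zeta>a+2$.} Then $\zeta F$ and $\zeta G$ are $o(x)$, $\beta=O(1)$, and $\varrho=O(1)$ by \eqref{S5}. The coefficient of $x$ in \eqref{S1} gives $(1+h_0)(1+2h_0)+4\beta_0=0$. By Lemma \ref{basic}, $\ord\zeta$ is one of $|1-a|$, $1$, $2$, $a$, $2a$. Only the last can exceed $a+2$, and it requires $h_0=\varepsilon_0=-1$. Now \eqref{balance} gives $2a-2=a+1$, that is, $a=3$.

\emph{Case 2: $\ord\zeta\le a+2$.} Put $S=\zeta x^{-a-1}$. By \eqref{balance} and \eqref{ordzeta}, $\ord S=-2h_0\le1$.

Suppose $h_0<0$. Then $\zeta=o(1)$, and \eqref{small} gives $\beta_0=0$ and $\varepsilon_0=h_0$. Hence $-2h_0=(a+1)/(a-1)$. This number never lies in $(0,1]$, a contradiction.

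So $h_0\ge0$, that is, $\ord S\le0$. Then $\beta=O(S)$, and $\varrho^2=O(S)$ by \eqref{S5}. It follows that $(\partial+h)\varrho=o(S)$. For $h_0>0$ this holds because $\ord S<0$. For $h_0=0$ it holds because $S\asymp1$, $\varrho=O(1)$ and $h=o(1)$. Comparing \eqref{S2} with \eqref{Tw}, we obtain $f_1^*=f_2^*$.

In both cases $(2-\alpha)\varepsilon\ne0$. In view of Lemma \ref{alg}, the given motion has non-constant $z$.
\end{proof}

\subsection{Proof for irrational $\alpha$}
We use the theorem of Ax \cite{Ax}: if holomorphic germs $y_1,\dots,y_n$ of one variable are linearly independent over $\mathbb Q$ modulo constants, then $\C(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})$ has transcendence degree at least $n+1$ over $\C$.

Let $a$ be irrational. Apply this theorem to the six functions $\log s_k$ and $-a\log s_k$. It gives the following statement.
\begin{quote}
$(*)$ Let germs $s_k$, $u_k$ satisfy the two linear relations in \eqref{su}, with each $u_k$ a non-zero constant multiple of $s_k^{-a}$. If the $\log s_k$ are linearly independent over $\R$ modulo constants, then $s_1,s_2,u_1,u_2$ are algebraically independent over $\C$.
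\end{quote}

The hypothesis of $(*)$ holds on $\Gamma$. Indeed, suppose that $\sum\theta_k\log s_k$ is constant on our arc, and hence on $\Gamma$. The three vectors $(\theta_km_k/s_k)$, $(1,1,1)$ and $(s_k^{-a-1})$ are orthogonal to $(\delta s_k/m_k)\ne0$. The last two are independent on $\Gamma$, so the first is a combination of them. The curve $\Gamma$ meets each line $s_i=s_j$, and there we find $\theta_im_i=\theta_jm_j$. If this common value were non-zero, a generic point of $\Gamma$ would give three distinct positive roots of an equation $s^{-1}=c+\tilde c\,s^{-a-1}$. Such an equation has at most two. Hence $\cF=\C(s_1,s_2,u_1,u_2)$ is purely transcendental of degree four.

Now define a second set of germs by
\[
s_1=x,\quad s_2=x(1+y),\quad u_1=s_1^{-a},\quad u_2=-s_2^{-a},\quad u_3=\frac\mu2\left(\frac{s_3}{s_3(0)}\right)^{-a},
\]
with $s_3$ given by \eqref{su}. The condition $\sum u_k=\mu$ reads $1-(1+y)^{-a}=x^a(\mu-u_3)$. By the implicit function theorem it has a solution $y\sim\mu x^a/2a$, a convergent power series in $x$ and $x^a$. The functions $\partial\log s_1$, $\partial\log(s_2/s_1)$ and $\partial\log s_3$ have the distinct orders $0$, $a$ and $1$. So $(*)$ applies to these germs too, and substituting them defines an embedding $\cF\to\K$.

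This embedding carries $(s_1/\delta s_1)\delta$ to $\partial$. Indeed, both derivations send $s_1$ to $s_1$, and both are then determined by \eqref{su} and $\partial u_k/u_k=-a\,\partial s_k/s_k$. We have obtained a vertex expansion in which $f_2/f_1\to-c_2/c_1\ne1$. Since $a\ne3$, this contradicts Lemma \ref{vertex}.

\subsection{Proof for rational $\alpha$}
Let $a=p/n$ in lowest terms. Then
\begin{equation}\label{rational}
u_k^n\,s_k^p=(m_im_j)^n>0,
\end{equation}
and $\cF$ is an algebraic function field in one variable. Each of its places gives a Puiseux expansion. The function $s_1$ is not constant, because $\Gamma$ is not a line. So it has a zero and a pole.

\subsubsection*{A zero of $s_1$}
At a zero of $s_1$, the function $u_1$ has a pole. By \eqref{su} another $u_k$, say $u_2$, has a pole. Then $s_2\to0$, and $s_3$ has a finite non-zero limit. This is a vertex expansion, so Lemma \ref{vertex} applies.

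If $f_1\sim f_2$, then $u_2/u_1\to-1$ gives $s_2/s_1\to-c_2/c_1<0$, and \eqref{rational} shows that $p+n$ is even. The same parity holds for $a=3$. We conclude that
\begin{equation}\label{left}
p\text{ and }n\text{ are odd},\qquad a\ne1,\qquad z\text{ is not constant}.
\end{equation}
This already proves Theorem \ref{main} for Newton potential ($a=\frac12$) and for the strong force potential ($a=1$). It remains to exclude \eqref{left}.

\subsubsection*{A pole of $s_1$}
At a pole of $s_1$, at least two of the $s_k$ are infinite by \eqref{su}. They are not all infinite, because $\sum u_k=\mu\ne0$. After relabelling, $s_1,s_2\to\infty$, $u_3\to\mu$, and $s_3\to s_*$ with $s_*^p=(m_1m_2/\mu)^n$.

Rotate the $w$-plane so that $e_3=(1,0)$, and take $x=1/w_2$. From now on $w_*$ denotes the limit $s_*/c_3-1$ of $w_1$. On the real arc $u_3<\mu$, so $|s_*|<s_3\le2c_3$. Hence
\begin{equation}\label{wstar}
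(1+w_*)^p>0,\qquad w_*\ne\pm1 .
\end{equation}
For $k=1,2$, the series $u_k$ is a non-zero multiple of $x^a(1+O(x))$, and $f_k\asymp x^{a+1}$. Since $w_1-w_*\asymp\mu-u_3=u_1+u_2$,
\begin{equation}\label{dich}
\text{either}\quad w_1-w_*\asymp x^a\quad\text{or}\quad w_1-w_*=O(x^{a+1}).
\end{equation}
With $f_*=\mu/(1+w_*)$, we have
\begin{gather*}
F_1=f_*+O(x^a),\qquad F_2=O(x^{a+1}),\\
F\cdot w=f_*w_*+O(x^a),\qquad g=f_*^2(1-w_*^2)+O(x^a).
\end{gather*}
The relation $F\cdot\partial w=0$ says $F_2w_2=F_1\partial w_1$. Therefore
\begin{equation}\label{Fd}
F\cdot\partial^2w=F_1(\partial^2+\partial)w_1,\qquad F\cdot\partial^3w=F_1(\partial^3-\partial)w_1 .
\end{equation}
Both are $O(x^a)$ and $g\asymp1$, so Lemma \ref{basic} applies. Equation \eqref{N} becomes
\begin{equation}\label{N2}
\zeta\,(\varepsilon+O(x^a))\asymp F\cdot Pw=O(x^a).
\end{equation}

\emph{Case 1: $\zeta=o(1)$.} Then $\beta=O(1)$, and $\varrho=O(x^{-1})$ by \eqref{S5}. The coefficient of $x^{-1}$ in the second component of \eqref{S1} gives $(h_0-1)(2h_0-1)+4\beta_0=0$. In Lemma \ref{basic} with $\sigma=-1$, alternatives (b) and (c) would give $\ord\zeta<0$. So (a) holds, and \eqref{N2} gives $\ord(F\cdot Pw)=|1-a|$.

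On the other hand, $h_0=0$ and $a^3\ne a$. By \eqref{dich} and \eqref{Fd}, $\ord(F\cdot Pw)$ equals $a$ or is at least $a+1$. Neither is $|1-a|$, since $a\ne\frac12$. This case is impossible.

\emph{Case 2: $\ord\zeta\le0$.} By \eqref{N2}, $\varepsilon=o(1)$. Then \eqref{S4} gives $\beta\sim\mu\zeta$. In particular $\beta\ne0$, so we are in case (I) of Lemma \ref{alg}. Also $(\partial+2h)\zeta=o(\zeta)$ by \eqref{S3}. Using $G_2=-(f_*w_*+o(1))x^{-1}$ and $\mu-f_*w_*=f_*$, we reduce the second component of \eqref{S1}, and \eqref{S2}, to
\[
4f_*\zeta\varrho\,(1+o(1))=\big((h_0-1)(2h_0-1)+4f_*\zeta+o(\zeta)\big)x^{-1},
\qquad(\partial+h)\varrho\sim f_*\zeta x^{-1}.
\]
The first relation gives $\varrho=O(x^{-1})$, and then the second gives $\zeta=O(1)$. Thus $\ord\zeta=0$, $h_0=0$ and $\varrho\sim-f_*\zeta_0x^{-1}$. The first relation now reads $(1+2f_*\zeta_0)^2=0$. Hence
\[
\beta_0=\mu\zeta_0=-\tfrac12(1+w_*).
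\]

Put $y=\mu z/B-1=\mu\zeta/\beta-1$. It is $o(1)$, and it is non-zero because $z$ is not constant. Equations \eqref{S3} and \eqref{S4} say
\[
\partial y=(2-\alpha)\varepsilon(1+y),\qquad(\partial+h)\varepsilon-\varepsilon^2=-\beta y .
\]
So $y$ and $\varepsilon$ have the same positive order, and the leading terms give
\[
(\ord y)^2=-(2-\alpha)\beta_0=(1-a)(1+w_*).
\]
Thus $1+w_*$ is real. It is positive by \eqref{wstar}, since $p$ is odd. Therefore $a<1$.

Finally we use the energy. Since $z^n=(r^2)^{n-p}$, equation \eqref{energy} gives the algebraic identity
\[
(\eta^2+B-\mu z/a)^{n-p}=(2E)^{n-p}z^n,
\]
which remains valid in $\K$. There $\eta^2=B\varepsilon^2/\beta\to0$ and $z\to B/\mu$. Define $r_c>0$ by $r_c^{2-\alpha}=B/\mu$. The constant terms give
\[
E=\pm E_c,\qquad E_c=\frac{B(1-1/a)}{2r_c^2}<0 .
\]
The number $E_c$ is the minimum of the effective potential $B/(2r^2)-\mu/(\alpha r^\alpha)$, attained only at $r_c$. So $E=E_c$ makes $z$ constant, contrary to \eqref{left}. The value $E=-E_c>0$ is excluded by Theorem \ref{positive}, because $0<\alpha<2$ and $\alpha\ne1$.

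Both cases are impossible. This completes the proof of Theorem \ref{main}. \qed

\section{A counterexample for the logarithmic potential}\label{counter}

Let $\alpha=0$. Place unit masses at $\pm X_1$ and $\pm X_2$, and the mass $\frac12$ at the origin. This symmetry is preserved by \eqref{newton}, which reduces to
\begin{align*}
\ddot X_1&=-\frac{X_1}{|X_1|^2}-\frac{X_1+X_2}{|X_1+X_2|^2}-\frac{X_1-X_2}{|X_1-X_2|^2},\\
\ddot X_2&=-\frac{X_2}{|X_2|^2}-\frac{X_2+X_1}{|X_2+X_1|^2}-\frac{X_2-X_1}{|X_2-X_1|^2}.
\end{align*}
With $X=(X_1,X_2)$, this is $\ddot X=-XA$, where $A$ is a symmetric matrix depending only on $b=X^TX$. So $b$, $Q=X^T\dot X$ and $V=\dot X^T\dot X$ obey the closed system \eqref{gram} in the time $t$.

\subsection{A solution of the reduced equations}
In this section $x$ and $y$ are real functions of $t$. If
\[
b=\frac12\begin{pmatrix}1+x&y\\y&1-x\end{pmatrix},\qquad\text{then}\qquad
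A=\begin{pmatrix}\frac2{1+x}+\frac2{1-y^2}&-\frac{2y}{1-y^2}\\[4pt]-\frac{2y}{1-y^2}&\frac2{1-x}+\frac2{1-y^2}\end{pmatrix}.
\]
Fix $0<k<1$, put $\omega=\sqrt{2(1-k^2)}$, and solve
\begin{equation}\label{xy}
\dot x=\frac{\omega y}{1-y^2},\qquad\dot y=-\frac{\omega x}{1-x^2},\qquad x(0)=k,\quad y(0)=0 .
\end{equation}
The solution runs periodically around the oval
\begin{equation}\label{oval}
(1-x^2)(1-y^2)=1-k^2=\omega^2/2,\qquad|x|,|y|\le k .
\end{equation}
In Jacobi's elliptic functions, $x=k\operatorname{cd}(2t/\omega,k)$ and $y=-k\operatorname{sn}(2t/\omega,k)$. We claim that this $b$, together with
\begin{equation}\label{ansatz}
Q=-\frac\omega8J(A+1),\qquad V=b+\frac32,
\end{equation}
solves \eqref{gram}. First,
\[
Q+Q^T=-AQ-Q^TA=\frac\omega8(AJ-JA)
=\frac\omega2\begin{pmatrix}\frac y{1-y^2}&-\frac x{1-x^2}\\[4pt]-\frac x{1-x^2}&-\frac y{1-y^2}\end{pmatrix}.
\]
By \eqref{xy} this equals $\dot b=\dot V$, which gives the first and third equations. Next, direct multiplication gives
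\[
V-bA=\begin{pmatrix}
-\dfrac{x(1+y^2)}{2(1-y^2)}&\dfrac{xy}{1-y^2}-\dfrac{y(1+x)}{2(1-x)}\\[10pt]
-\dfrac{xy}{1-y^2}-\dfrac{y(1-x)}{2(1+x)}&\dfrac{x(1+y^2)}{2(1-y^2)}
\end{pmatrix}.
\]
Differentiating $A$ by \eqref{xy} and replacing $\omega^2$ by $2(1-x^2)(1-y^2)$, we get the same matrix for $\dot Q=-\frac\omega8J\dot A$. This proves the claim.

\subsection{Realisation in $\R^4$ and $\R^3$}
Let $0<k\le4\sqrt2-5$, so that $7-10k-k^2\ge0$. Take the initial data
\begin{align*}
X_1&=\left(\sqrt{\tfrac{1+k}2},\,0,\,0,\,0\right),&
\dot X_1&=\frac{\big(0,\ 5+3k,\ \sqrt{7+10k-k^2},\ 0\big)}{4\sqrt{1+k}},\\
X_2&=\left(0,\,\sqrt{\tfrac{1-k}2},\,0,\,0\right),&
\dot X_2&=\frac{\big(3k-5,\ 0,\ 0,\ \sqrt{7-10k-k^2}\big)}{4\sqrt{1-k}}.
\end{align*}
Their Gram matrices are
\[
b=\tfrac12\operatorname{diag}(1+k,1-k),\qquad V=\tfrac12\operatorname{diag}(4+k,4-k),\qquad
Q=\frac\omega8\begin{pmatrix}0&-\frac{5-3k}{1-k}\\[2pt]\frac{5+3k}{1+k}&0\end{pmatrix}.
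\]
These agree with \eqref{ansatz} at $t=0$. By uniqueness for \eqref{gram}, the five-body motion with these data has
\[
|X_1|^2=\frac{1+x}2,\qquad|X_2|^2=\frac{1-x}2,\qquad|X_1\pm X_2|^2=1\pm y .
\]
These distances stay away from zero, so the motion exists for all time. By \eqref{oval},
\[
I=2,\qquad U=-\log\big(4|X_1|^2|X_2|^2|X_1+X_2|^2|X_1-X_2|^2\big)=-\log(1-k^2).
\]
Hence $\mu$ is constant too. The ratio $|X_1|/|X_2|$ varies, so the motion is not homographic.

For $k=4\sqrt2-5$ the fourth coordinates of the initial data vanish, and the motion stays in $\R^3$. This proves Theorem \ref{log}. \qed

\section{Summary and discussions}\label{summary}

For three bodies and $\alpha>0$, Saari's homographic conjecture holds with no restriction on the masses, the dimension or the exponent. The proof has two parts. The two first integrals \eqref{casimir} make the velocities algebraic over the level curve of $\mu$, up to a common scale. Equation \eqref{N} then gives a contradiction at complex points of that curve. The mutual distances never have to be solved for explicitly, which removes the difficulty with general exponents noted in \cite{FFOT}.

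For the logarithmic potential, both the homographic conjecture and the generalised conjecture fail in $\R^3$ with positive masses. We close with two comments.

First, Theorem \ref{main} does not extend to all exponents for which $\mu$ is a non-constant function. Take $\alpha=-4$ and three unit masses in the plane, written as $q_k=Z_1e^{2\pi ik/3}+Z_2e^{-2\pi ik/3}$. Then
\[
I=3(|Z_1|^2+|Z_2|^2),\qquad \sum r_{ij}^4=3I^2+54|Z_1Z_2|^2 .
\]
The equations of motion are $\ddot Z_1=-9(|Z_1|^2+2|Z_2|^2)Z_1$ and the same with the indices exchanged. Circular solutions with $|Z_1|>|Z_2|>0$ have constant $\mu$. The relative phase of $Z_1$ and $Z_2$ varies, and so does the shape. We have not treated three bodies for $\alpha=0$ or for other negative exponents, apart from the trivial case $\alpha=-2$.

Second, the main open case is $N\ge4$ with $\alpha>0$. There the level sets of $\mu$ have dimension greater than one, and the trajectory is no longer confined to a known curve. Theorem \ref{positive} covers positive energy for $0<\alpha<2$, but its proof needs $\alpha$ not to be an integer, so it misses Newton potential. Theorem \ref{log} shows that a proof for general $N$ must use some property of the force that fails at $\alpha=0$.

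\end{document}
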